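\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\def\xv{\boldsymbol{x}}\def\yv{\boldsymbol{y}}\def\wv{\boldsymbol{w}}
\def\zv{\boldsymbol{z}}\def\vv{\boldsymbol{v}}\def\uv{\boldsymbol{u}}
\def\gv{\boldsymbol{g}}\def\hv{\boldsymbol{h}}\def\dv{\boldsymbol{d}}
\def\zet{\boldsymbol{\zeta}}
\def\Hm{\boldsymbol{H}}\def\Gm{\boldsymbol{G}}\def\Am{\boldsymbol{A}}
\def\Bm{\boldsymbol{B}}\def\Km{\boldsymbol{K}}\def\Pm{\boldsymbol{P}}
\def\Ix{\boldsymbol{I}}\def\Ps{\boldsymbol{\Psi}}\def\Pj{\boldsymbol{\Pi}}
\def\real{\mathbb{R}}\def\Ex{\mathbb{E}}\def\prob{\mathbb{P}}
\def\MI{\mathcal{I}}\def\code{\mathcal{C}}\def\core{\mathcal{K}}
\def\ball{\mathcal{B}}\def\shape{\mathcal{S}}\def\net{\mathcal{N}}
\def\vol{\mathrm{Vol}}\def\tr{\mathrm{tr}}

\begin{document}

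\title{Universal Lattice Coding and Decoding for Multiple-Antenna Fading Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the multiple-input multiple-output (MIMO) fading channel with channel knowledge at the receiver only, one fixed lattice code is shown to be reliable under lattice decoding on \emph{every} fading sequence whose mutual information per channel use exceeds the rate by a vanishing margin. The code uses no common randomness and no knowledge of the fading law. Lattice coding and decoding therefore achieve the ergodic capacity, with no gap, for all stationary ergodic fading and at every signal-to-noise ratio (SNR). With $n$ channel uses and $N_t$ transmit antennas, a total margin of order $\sqrt{nN_t}+N_t\log n$ suffices, and order $\sqrt{nN_t}+N_t$ is necessary. No full-rank lattice code is universal over all linear Gaussian channels, but a punctured lattice code is. The universal code also attains the dispersion of the single-antenna channel with independent fading. The analysis extends to the $K$-user multiple-access channel (MAC).
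\end{abstract}

\begin{IEEEkeywords}
Channel dispersion, ergodic capacity, lattice codes, MIMO, multiple-access channel, universal codes.
\end{IEEEkeywords}

\section{Introduction}

Lattices give Gaussian channel codes an algebraic structure, and a long line of work has asked what this structure costs in rate. On the additive white Gaussian noise (AWGN) channel, Loeliger~\cite{Loeliger} reached $\frac12\log(\mathrm{SNR})$ by averaging over lattices. Erez and Zamir~\cite{EZ} reached capacity by adding a shared random dither and minimum mean-square error (MMSE) scaling. Ling and Belfiore~\cite{LB} and di~Pietro \textit{et al.}~\cite{dPZB} dispensed with the dither above an SNR threshold. Campello \textit{et al.}~\cite{CDL} treated all SNR by dithered probabilistic shaping, and left open whether the optimal dispersion can be reached at all SNR. For a MIMO channel that is constant over the codeword, El~Gamal \textit{et al.}~\cite{ECD} developed MMSE lattice decoding. Ordentlich and Erez~\cite{OE} came within a constant of the compound capacity of this channel, and Campello \textit{et al.}~\cite{CLB} achieved it.

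Less is known when the channel changes within the codeword. The benchmark is then the ergodic capacity of Telatar~\cite{Telatar}. For isotropic fading with per-antenna SNR $\rho$, Hindy and Nosratinia~\cite[Theorem~1]{HN} proved that dithered lattice codes with fixed decision regions achieve
\begin{equation}
R<-\tfrac12\log\det\Ex\big[(\Ix+\rho\Hm_1^T\Hm_1)^{-1}\big].
\label{HNrate}
\end{equation}
They identified universality as the main obstacle to doing better: the Minkowski--Hlawka theorem supplies a lattice for each channel realization, but not one lattice for all of them. Their later work~\cite{HN2} uses channel-matched regions and retains a gap when only the receiver knows the channel. Liu and Ling~\cite{LL} and Campello \textit{et al.}~\cite[Section~VII]{CLB} achieved the single-antenna ergodic capacity with lattices chosen for a known fading law. The division algebra codes of Luzzi and Vehkalahti~\cite{LV} need no such knowledge, but stay a constant away from capacity. To our knowledge, every earlier lattice scheme for this setting either has a gap or depends on the fading law.

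In this paper we show that neither concession is needed. Theorem~\ref{thm:main} gives a deterministic lattice code that works on every individual fading sequence with enough mutual information. Nothing is assumed about the size, rank or statistics of the channel matrices. The right side of~\eqref{HNrate} is thereby replaced by the ergodic capacity, and isotropy and the dither are removed. Theorem~\ref{thm:converse} shows that our margin has the best possible order, up to a factor $\log n$ in one term. It also disproves the natural extension to all linear Gaussian channels, which Theorem~\ref{thm:puncture} recovers by puncturing. Theorem~\ref{thm:disp} gives the second-order rate, which for the AWGN channel is optimal at every SNR. Theorem~\ref{thm:mac} treats the MAC. These are existence results. Unlike that of~\cite{HN}, our decoding metric depends on the channel, for the reason given in Remark~\ref{rem:fixed}.

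The proof quantizes the set of channels, as in~\cite{RV,CLB}. There are too many quantized sequences for a first-moment argument, so we use the higher mean value formula of Siegel and Rogers~\cite{Siegel,Rogers}. We combine it with a linear-algebraic form of the deletion method of R\"odl and Ruci\'nski (see~\cite{JR}). Passing to linearly independent tuples is also the device of Zyablov and Pinsker~\cite{ZP} for linear codes. Finally, we use the observation of~\cite{LB,CLB} that MMSE lattice decoding is the maximum a posteriori (MAP) rule for Gaussian weights on the lattice. This lets us discard, in the analysis only, the few points that cause linear dependence.

The notation is as follows. Vectors and matrices are in boldface, and $\|\cdot\|$ is the Euclidean norm of a vector or tensor, or the operator norm of a matrix. $\ball_N(a)$ is the centered ball of radius $a$ in $\real^N$. $\Pm_W$ is the orthogonal projection onto $W$. The standard Gaussian density is $\varphi$, and $Q$ is the Gaussian tail function. Logarithms are natural.

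\section{Overview of Lattice Coding}
\label{sec:lattice}

Let $\Lambda\subset\real^N$ be a full-rank lattice with Voronoi region $\mathcal V$ and covolume $V=\vol(\mathcal V)$. A \emph{lattice code} is the intersection $\code=\Gamma\cap\shape$ of a coset $\Gamma=\Lambda+\dv$ with a shaping region $\shape$. The vector $\dv$ is a fixed part of the code.

Good cosets will be found by random choice. In a \emph{random coset}, $\Lambda$ follows the $\mathrm{SL}_N(\real)$-invariant probability measure on lattices of covolume $V$, and $\dv$ is uniform modulo $\Lambda$.

\begin{lemma}[Siegel~\cite{Siegel}, Rogers~\cite{Rogers}]
\label{lem:mean}
For $1\le j<N$ and Borel $F\ge0$ on $(\real^N)^j$,
\[
\Ex\sum F(\vv_1,\ldots,\vv_j)=V^{-j}\int F,
\]
where the sum is over the linearly independent $j$-tuples in $\Lambda$.
\end{lemma}

The same identity holds for the affinely independent $j$-tuples in $\Gamma$, for $1\le j\le N$. To see this, integrate the first point over $\dv$ and apply Lemma~\ref{lem:mean} to the differences. In particular, $\sum_{\xv\in\Gamma}f(\xv)$ has mean $V^{-1}\int f$ and variance $V^{-1}\int f^2$.

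To cover the MAC as well, we allow products $\Gamma=\Gamma_1\times\cdots\times\Gamma_K$ with $\Gamma_k\subset\real^{N_k}$. Given linear subspaces $W_k\subset\real^{N_k}$, a pair $(\xv,\xv')\in\Gamma^2$ is called \emph{free} if, for every $k$, the components $\xv_k,\xv_k'$ are linearly independent modulo $W_k$.

\begin{lemma}
\label{lem:deletion}
Let $\Gamma$ be a product of independent random cosets of dimensions $N_k\ge2m$, with total covolume $V$. Let $F\ge0$ satisfy $V^{-2}\iint F\le a$, where $a>0$, and let $\tau>0$. With probability at least $1-e^{-\tau m}$ there are subspaces $W_k$ of dimension at most $2m$ such that
\[
\sum_{(\xv,\xv')\ \mathrm{free}}F(\xv,\xv')\le e^\tau a.
\]
\end{lemma}

\begin{proof}
Let $X$ be the sum of $\prod_{j=1}^mF(\xv^{(j)},\xv'^{(j)})$ over the sequences of $m$ pairs whose $2m$ components in each $\Gamma_k$ are linearly independent. Such components are affinely independent, so $\Ex X\le a^m$. Suppose that no suitable subspaces exist. Sum over the last pair first, taking $W_k$ to be the span of the earlier components, and repeat. This gives $X\ge(e^\tau a)^m$, which has probability at most $e^{-\tau m}$ by Markov's inequality.
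\end{proof}

The next lemma controls the noise after equalization. For a finite measure $\nu$ on the inputs $\xv$ and an event $\mathcal A$, write $\nu[\mathcal A]=\int\prob(\mathcal A\mid\xv)\,d\nu(\xv)$. We call this the $\nu$-weight of $\mathcal A$.

\begin{lemma}
\label{lem:tail}
Let $0\le t\le N/2$, and suppose that $\int e^{\uv^T\xv}d\nu\le a\,e^{\|\uv\|^2/2}$ whenever $\|\uv\|^2\le2t$. Let $\zv=\Am\xv+\Bm\wv\in\real^d$, where $d\le N$, $\Am\Am^T+\Bm\Bm^T=\Ix$, and $\wv$ is standard Gaussian and independent of $\xv$. Then
\[
\nu\big[\|\zv\|^2>d+t\big]\le2a\,e^{-t^2/(8N)}.
\]
\end{lemma}

\begin{proof}
See Appendix~\ref{app:tail}.
\end{proof}

We now fix a rate $r>0$ per dimension and an integer $J\ge1$. Let $\shape$ be the product of $J$ copies of $\ball_{N/J}(\sqrt{N/J})$; usually $J=1$. Define the covolume $V$ and the number $\omega$ by
\begin{equation}
V=\tfrac12e^{-rN}\vol(\shape)=(2\pi e)^{N/2}e^{-rN-\omega}.
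\label{covol}
\end{equation}
Stirling's formula gives
\begin{equation}
\frac{(2\pi e)^{j/2}}{3\sqrt j}\le\vol\big(\ball_j(\sqrt j)\big)\le(2\pi e)^{j/2},
\label{ballvol}
\end{equation}
so $0<\omega\le J\log(6\sqrt N)$. We use two measures on $\Gamma$: the uniform distribution $\bar\mu$ on $\code$, and the Gaussian weights $\mu(\xv)=V\varphi(\xv)$. With $\eta=e^{-r}/12$, put
\begin{align*}
\Gamma^\circ&=\big\{\xv\in\Gamma:\big|\|\xv\|^2-N\big|\le\min(\eta,r)N\big\},\\
\Gamma(W)&=\big\{\xv\in\Gamma^\circ:\|\Pm_W\xv\|\le\eta\sqrt N\big\}.
\end{align*}

\begin{lemma}
\label{lem:regular}
There is $c_0=c_0(r)>0$ such that a random coset has the following properties with probability tending to one as $N\to\infty$.
\begin{itemize}
\item[(a)] $|\code|\ge e^{rN}$ and $\bar\mu\le e^\omega\mu$.
\item[(b)] For every subspace $W$ with $\dim W\le\eta^2N/2$, we have $\mu(\Gamma\setminus\Gamma(W))\le e^{-c_0N}$, and any two distinct points of $\Gamma(W)$ are linearly independent modulo $W$.
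\item[(c)] Both $\nu=\bar\mu$ and $\nu=\mu|_{\Gamma^\circ}$ satisfy $\int e^{\uv^T\xv}d\nu\le3e^{\|\uv\|^2/2}$ for $\|\uv\|^2\le r^2N/512$.
\item[(d)] For every $j$, the means of $\xv^{\otimes j}$ under $\bar\mu$ and under the uniform law on $\shape$ differ in norm by at most $2e^{-rN/8}(8N)^{j/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
See Appendix~\ref{app:regular}.
\end{proof}

The estimates here and in Theorem~\ref{thm:main} are uniform for $r$ in a compact subset of $(0,\infty)$.

\section{Point-to-Point Channel}

\subsection{MIMO channel}

With $N_t$ transmit and $N_r$ receive antennas, the output at time $i=1,\ldots,n$ is
\[
\yv_i=\Hm_i\xv_i+\wv_i,
\]
where the real matrix $\Hm_i$ is known to the receiver and the $\wv_i$ are independent standard Gaussian vectors. Put $N=nN_t$ and stack the equations as $\yv=\Hm\xv+\wv$, with $\Hm=\mathrm{diag}(\Hm_1,\ldots,\Hm_n)$. Every codeword must satisfy $\|\xv\|^2\le N\rho$, and the rate is $\frac1n\log|\code|$. The mutual information of the sequence is
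\[
\MI(\Hm)=\tfrac12\log\det(\Ix+\rho\Hm^T\Hm)=\sum_{i=1}^n\tfrac12\log\det(\Ix+\rho\Hm_i^T\Hm_i).
\]
The receiver uses the MMSE lattice decoder
\begin{equation}
\hat\xv=\arg\min_{\xv'\in\Gamma}\ \|\yv-\Hm\xv'\|^2+\rho^{-1}\|\xv'\|^2,
\label{decoder}
\end{equation}
which searches the whole coset and breaks ties by a fixed rule. We write $\prob_e(\Hm)$ for its error probability on the fixed sequence $\Hm$, with equiprobable codewords.

\begin{theorem}
\label{thm:main}
For every $r>0$ there are $c,\kappa>0$ with the following property. Let $n\ge\kappa$, $N_t\ge1$, $\rho>0$ and $R=rN_t$. There is a lattice code $\code=\Gamma\cap\ball_N(\sqrt{N\rho})$ of rate at least $R$ such that
\[
\prob_e(\Hm)\le\kappa\,e^{-c\Delta^2/N}
\]
for every $N_r$, every sequence $\Hm_1,\ldots,\Hm_n$ and every $\Delta$ satisfying
\[
\MI(\Hm)\ge nR+\Delta,\qquad \kappa N_t\log n\le\Delta\le N.
\]
\end{theorem}

\begin{proof}
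{\em Encoding:} By scaling the code and the channel we may take $\rho=1$, here and in the later proofs. Use the ensemble~\eqref{covol} with $J=1$. Each message is mapped to its own point of $\code$. The coset is selected below, once for all channels.

{\em Decoding:} Let $\Ps=\Ix+\Hm^T\Hm$, and let $\yv'=\Ps^{-1}\Hm^T\yv$ be the output of the MMSE equalizer. Completing the square shows that~\eqref{decoder} minimizes $\|\Ps^{1/2}(\xv'-\yv')\|$. The whitened noise
\begin{equation}
\zv=\Ps^{1/2}(\yv'-\xv)=\Ps^{-1/2}(\Hm^T\wv-\xv)
\label{noise}
\end{equation}
has the form required in Lemma~\ref{lem:tail}, with $d=N$.

The decoder also maximizes $\mu(\xv')p(\yv|\xv')$. Hence no decoder, even a randomized one, has a smaller $\mu$-weight of error than $Z(\Hm)=\mu[\hat\xv\ne\xv]$. For $0<s\le1$, the receiver can simulate the channel $s\Hm$ by forming $s\yv+\sqrt{1-s^2}\,\wv'$ with fresh noise $\wv'$. Together with Lemma~\ref{lem:regular}(a), this gives
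\begin{equation}
\prob_e(\Hm)\le e^\omega Z(\Hm)\le e^\omega Z(s\Hm).
\label{monotone}
\end{equation}

Following the ambiguity decoder of~\cite{Loeliger}, consider the ellipsoids
\[
\Omega_t(\yv)=\big\{\xv':\|\Ps^{1/2}(\xv'-\yv')\|^2\le N+t\big\}.
\]
The next lemma bounds the weight of an ambiguity for all channels at once.

\begin{lemma}
\label{lem:ambiguity}
Let $\Gamma\subset\real^N$ and $m$ be as in Lemma~\ref{lem:deletion}, with $V=(2\pi e)^{N/2}e^{-L}$ and $\mu=V\varphi$. Fix an ordering of the coordinates. Let $\mathcal H$ be the set of matrices with $\MI(\Hm)\le I_0$ that consist of $n$ diagonal blocks of $b$ columns each, followed by $N-nb$ zero columns. For $0<\delta\le\frac12$ put
\begin{equation}
\tau=\frac{2bI_0+nb^2\big(9+\log\frac1\delta\big)+3\log N}{m}.
\label{tau}
\end{equation}
With probability at least $1-1/N$ the following holds. For every $\Hm\in\mathcal H$ and every integer $|t|\le N/2$ there are subspaces $W_k$ of dimension at most $2m$ such that, for all $\core\subset\Gamma\cap\ball_N(\sqrt{2N})$,
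\begin{multline}
\mu\big[\xv\in\core,\text{ and }(\xv,\xv')\text{ is free for some }\xv'\in\core\cap\Omega_t(\yv)\big]\\
\le\exp\big(\tau+15\delta N+t/2+L-\MI(\Hm)\big)+e^{-N}\mu(\core).
\label{ambiguity}
\end{multline}
\end{lemma}

\begin{proof}
See Appendix~\ref{app:ambiguity}.
\end{proof}

{\em Error Probability:} Take
\[
K=1,\quad b=N_t,\quad m=\lfloor\eta^2N/4\rfloor,\quad I_0=nR+N,\quad\delta=1/n,
\]
and fix a coset for which the conclusions of Lemmas~\ref{lem:regular} and~\ref{lem:ambiguity} hold. Here $L=nR+\omega$, and $\tau+15\delta N+2\omega\le\kappa_1N_t\log n$ for some $\kappa_1=\kappa_1(r)$.

Let $\MI(\Hm)\le I_0$ and let $|t|\le N/2$ be an integer. Take $W$ from Lemma~\ref{lem:ambiguity} and set $\core=\Gamma(W)$. If $\hat\xv\ne\xv$ and $\|\zv\|^2\le N+t$, then $\xv$ and $\hat\xv$ both lie in $\Omega_t(\yv)$, and one of three events occurs.
\begin{itemize}
\item $\xv\notin\core$. This has $\mu$-weight at most $e^{-c_0N}$ by Lemma~\ref{lem:regular}(b).
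\item $\xv\in\core$, and $\Omega_t(\yv)$ contains a second point of $\core$. The two points form a free pair by Lemma~\ref{lem:regular}(b). So~\eqref{ambiguity} applies, with $\mu(\core)\le3$ by Lemma~\ref{lem:regular}(c).
\item $\xv$ is the only point of $\core$ in $\Omega_t(\yv)$, and $\hat\xv\notin\core$. For each $\yv$ at most one $\xv$ qualifies, and it satisfies
\[
\mu(\xv)p(\yv|\xv)\le\mu(\hat\xv)p(\yv|\hat\xv)\le\sum_{\xv'\in\Gamma\setminus\core}\mu(\xv')p(\yv|\xv').
\]
Integrating over $\yv$ bounds the weight by $e^{-c_0N}$.
\end{itemize}
Consequently, for some $c_1=c_1(r)>0$,
\begin{equation}
e^\omega\mu\big[\hat\xv\ne\xv,\ \|\zv\|^2\le N+t\big]\le\exp\big(\kappa_1N_t\log n+t/2+nR-\MI(\Hm)\big)+e^{-c_1N}.
\label{key}
\end{equation}

Now let $\kappa\ge4\kappa_1$ and $\theta=\min(\frac12,r^2/1024)$. Suppose first that $nR+\Delta\le\MI(\Hm)\le I_0$, and take $t=\lfloor\theta\Delta\rfloor$. Lemma~\ref{lem:tail} applied to $\bar\mu$, together with~\eqref{key} and $\bar\mu\le e^\omega\mu$, gives
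\[
\prob_e(\Hm)\le6e^{-t^2/(8N)}+e^{-\Delta/2}+e^{-c_1N}.
\]
If instead $\MI(\Hm)>I_0$, choose $s$ with $\MI(s\Hm)=I_0$ and take $t=\lfloor\theta N\rfloor$. Use~\eqref{monotone}, then~\eqref{key} for $s\Hm$ and Lemma~\ref{lem:tail} for $\mu|_{\Gamma^\circ}$. This gives
\[
\prob_e(\Hm)\le6\sqrt N\big(e^{-c_0N}+6e^{-t^2/(8N)}\big)+e^{-N/2}+e^{-c_1N}.
\]
Since $\Delta\le N$, both bounds are at most $\kappa e^{-c\Delta^2/N}$ for suitable $c$ and $\kappa$.
\end{proof}

A complex channel is a real channel with $2N_t$ inputs. The theorem therefore covers complex fading, with $\MI(\Hm)=\sum_i\log\det(\Ix+\rho\Hm_i^H\Hm_i)$. We next let the fading be random, independent of the message and the noise.

\begin{corollary}
\label{cor:ergodic}
Fix $N_t$, $\rho$ and $R>0$. One sequence of lattice codes of rate at least $R$ has all of the following properties under lattice decoding.
\begin{itemize}
\item For every fading process, $\prob_e\le\prob\big(\MI(\Hm)<nR+n^{2/3}\big)+o(1)$, uniformly in the process.
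\item For every stationary ergodic process, $\prob_e\to0$ if
\begin{equation}
R<\tfrac12\Ex\log\det(\Ix+\rho\Hm_1^T\Hm_1).
\label{white}
\end{equation}
\item For every stationary ergodic process, a constant $N_t\times N_t$ precoder chosen for its law gives $\prob_e\to0$ if $R$ is below the ergodic capacity
\[
C=\sup_{\Km\succeq0,\ \tr\Km\le N_t\rho}\ \tfrac12\Ex\log\det(\Ix+\Hm_1\Km\Hm_1^T).
\]
\end{itemize}
\end{corollary}

\begin{proof}
See Appendix~\ref{app:ergodic}.
\end{proof}

For isotropic fading the right side of~\eqref{white} already equals $C$~\cite{Telatar}. By strict concavity of $\log\det$, it exceeds the right side of~\eqref{HNrate} unless $\Hm_1^T\Hm_1$ is deterministic.

\begin{remark}
\label{rem:fixed}
No choice of lattice allows the metric in~\eqref{decoder} to be replaced by a Euclidean search for the transmitted point after MMSE equalization. Take $N_t=N_r=1$ and independent gains $0,1,-1$ with probabilities $\frac12,\frac14,\frac14$, so that $C=\frac14\log(1+\rho)$. The equalizer output has the law of $\alpha\Pm_E(\xv+\wv)$, where $\alpha=\rho/(1+\rho)$ and $E$ is a uniformly random coordinate subspace. The four vectors $\alpha\Pm_E(\xv\pm\wv)$ and $\alpha\Pm_{E^\perp}(\xv\pm\wv)$ all have this law, and their average is $\alpha\xv/2$. If $\xv$ is recovered with probability above $\frac34$, convexity gives $\alpha\xv/2\in\xv+\mathcal V$, so $\xv/2$ is interior to $\mathcal V$. Such codewords are distinct modulo $2\Lambda$, so there are at most $2^n$ of them. The rate is thus at most $\log2$ at every SNR, whereas $C$ is unbounded.
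\end{remark}

\subsection{Limits of universality}

Theorem~\ref{thm:main} is uniform in the number of antennas, but it needs many channel uses. An arbitrary linear Gaussian channel corresponds to $n=1$ with $N_t$ large. The next result shows that the theorem cannot extend that far, and that a margin proportional to $N_t$ is unavoidable.

\begin{theorem}
\label{thm:converse}
For every $r>0$ there is $\kappa$ such that the following holds for all $n\ge1$ and $N_t\ge\kappa\log(2N)$. Let $\Gamma$ be any coset of a full-rank lattice in $\real^N$, and let $\code\subset\Gamma\cap\ball_N(\sqrt{N\rho})$ have rate at least $R=rN_t$. Then some sequence of $N_t\times N_t$ matrices satisfies
\[
\MI(\Hm)\ge nR+R/2\qquad\text{and}\qquad\prob_e(\Hm)\ge1/2.
\]
\end{theorem}

\begin{proof}
{\em Lattices with a short vector:} Let $\Hm=h\Ix$ with $h^2=e^{4r}-1$, so that $\MI(\Hm)=2nR$. The decoder finds the point of $\Gamma$ nearest to $\yv'$. Given $\xv$, this vector is Gaussian with covariance $\sigma^2\Ix$, where $\sigma=h/(1+h^2)\le\frac12$. If $\Lambda$ has a nonzero vector shorter than $\sigma$, then $\mathcal V$ lies in a slab of width $\sigma$. Decoding then succeeds with probability at most $1/\sqrt{2\pi}<\frac12$.

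{\em The remaining lattices:} We find a channel on which every decoder for $\code$ fails, so we are free to enlarge $\Lambda$. By Minkowski's convex body theorem, minimum distance at least $\sigma$ forces $V\ge(\sigma/\sqrt N)^N$. We may therefore take $\Lambda$ maximal among lattices of minimum distance at least $\sigma$.

Every nonzero vector of the dual lattice $\Lambda^*$ then has norm greater than one. Indeed, suppose that $\uv\in\Lambda^*$ is primitive with $\|\uv\|\le1$, and choose $\vv\in\Lambda$ with $\uv^T\vv=1$. The points of $\Lambda+\vv/2$ have half-integer inner product with $\uv$, hence norm at least $\frac12\ge\sigma$. Adjoining them contradicts maximality.

Put $A=e^{nR-R/4}$ and $\beta=e^{-3R/4}$. For large $\kappa$ we have $A\beta^{n-1}\ge e^{nR/4}\ge(\sqrt N/\sigma)^n$, so $A^{N_t}\beta^{N-N_t}\ge1/V$. Minkowski's theorem gives a nonzero $\uv=(\uv',\uv'')\in\Lambda^*$ whose first $N_t$ entries, forming $\uv'$, are bounded by $A$, and whose other entries are bounded by $\beta$. Then $\|\uv''\|\le\beta\sqrt N\le\frac12$. It follows that $\frac12\le\|\uv'\|\le A\sqrt N$ and $\|\uv\|\le2\|\uv'\|$.

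Let $\Hm_1$ have the single nonzero row $A\uv'^T/(\beta\|\uv'\|)$, and let the other $\Hm_i$ vanish. Then $\MI(\Hm)\ge\log(A/\beta)=nR+R/2$. On $\code$, the quantity $\uv^T\xv$ lies in a translate of $\mathbb Z$, so it takes at most $2\|\uv\|\sqrt N+1\le6\|\uv'\|\sqrt N$ values. It differs from $\uv'^T\xv_1$ by at most $\beta N$. The noiseless scalar outputs thus lie in $6\|\uv'\|\sqrt N$ or fewer intervals of length $\ell=2AN/\|\uv'\|$. Each interval contributes at most $1+\ell$ to $\int\max_{\xv}p(y|\xv)\,dy$. Any decoder therefore succeeds with probability at most
\[
e^{-nR}\cdot6\|\uv'\|\sqrt N\,(1+\ell)\le18N^{3/2}e^{-R/4}<\tfrac12.\qedhere
\]
\end{proof}

On a constant white channel, every code with error probability $\frac14$ needs a margin of order $\sqrt N$~\cite{PPV}. Hence, for fixed $r$ and large $n$, the smallest margin $\Delta^*$ at which a lattice code can guarantee $\prob_e(\Hm)\le\frac14$ on all sequences satisfies
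\[
c'\big(\sqrt N+N_t\big)\le\Delta^*\le\kappa'\big(\sqrt N+N_t\log n\big),
\]
where $c',\kappa'>0$ depend only on $r$.

The obstruction in Theorem~\ref{thm:converse} disappears if the lattice has more coordinates than are transmitted.

\begin{theorem}
\label{thm:puncture}
For every $r>0$ and $0<\epsilon\le1$ there are an integer $J$ and a constant $c>0$ such that the following holds for all large $M$. There is a lattice code in $\real^{JM}$, with at least $e^{rM}$ codewords, whose first $M$ coordinates have energy at most $M\rho$. Suppose that only these coordinates are sent, through any real matrix $\Gm$ with $M$ columns and $\MI(\Gm)\ge(r+\epsilon)M$. Then the decoder~\eqref{decoder} with $\Hm=[\Gm\ \ \boldsymbol0]$ has error probability at most $e^{-cM}$.
\end{theorem}

\begin{proof}
Use~\eqref{covol} with $N=JM$, with $J$ balls, and with rate $r/J\le1$ per dimension. Then $\eta\ge1/33$, so $m=\lfloor\eta^2N/4\rfloor\ge JM/5000$ for large $M$. Apply Lemma~\ref{lem:ambiguity} with $n=1$, $b=M$, $I_0=(r+\epsilon)M$ and $\delta=\epsilon/(60J)$. We have $15\delta N=\epsilon M/4$, and
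\[
\tau\le\frac{5000M}{J}\Big(2r+12+\log\frac{60J}\epsilon\Big)\le\frac{\epsilon M}4
\]
once $J$ is large enough. Fix such a $J$ and a coset satisfying Lemmas~\ref{lem:regular} and~\ref{lem:ambiguity}.

By~\eqref{monotone} it suffices to bound $e^\omega Z(\Hm)$ when $\MI(\Hm)=I_0$. Take $t=\lfloor\theta M\rfloor$ with $\theta=\min(\epsilon/2,\,r^2/(1024J))$. The exponent in~\eqref{ambiguity} is then at most $\omega-\epsilon M/4$. Lemma~\ref{lem:tail} and the three events preceding~\eqref{key} give
\[
Z(\Hm)\le6e^{-t^2/(8N)}+3e^{-c_0N}+e^{\omega-\epsilon M/4}+3e^{-N}.
\]
Each term is exponentially small in $M$, and $\omega=O(\log M)$.
\end{proof}

\subsection{Dispersion}

For a fixed number of antennas and independent fading, the same codes admit a sharper analysis.

\begin{theorem}
\label{thm:disp}
Fix $N_t$ and $\rho$, and let the $\Hm_i$ be independent and identically distributed. Suppose that $\frac12\log\det(\Ix+\rho\Hm_1^T\Hm_1)$ has mean $C_0>0$ and finite variance $\sigma^2$. Put
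\[
q=\frac1{N_t}\Ex\,\tr(\Ix+\rho\Hm_1^T\Hm_1)^{-1},\qquad\mathbb V=\sigma^2+\frac{N_t}2(1-q^2).
\]
For $0<\epsilon<1$, the codes constructed in Theorem~\ref{thm:main} for the rates $R_n=C_0-\sqrt{\mathbb V/n}\,Q^{-1}(\epsilon)$ satisfy $\limsup_n\prob_e\le\epsilon$.
\end{theorem}

\begin{proof}
First consider deterministic channels, one for each $n$, such that
\[
\big(\MI(\Hm)-nR_n\big)/\sqrt n\to\beta\in\real,\qquad q_n=\tr(\Ps^{-1})/N\to q.
\]
Note that $q<1$ because $C_0>0$. With $t=\lfloor2(\MI(\Hm)-nR_n)-n^{1/4}\rfloor$ the right side of~\eqref{key} tends to zero. Hence
\begin{equation}
\prob_e(\Hm)\le\bar\mu\big[X>t/\sqrt n\,\big]+o(1),\qquad X=(\|\zv\|^2-N)/\sqrt n.
\label{clt}
\end{equation}

We find the limit law of $X$ from its moments. Given $\xv$, the vector $\zv$ is Gaussian with mean $-\Ps^{-1/2}\xv$ and covariance $\Ix-\Ps^{-1}$, and both matrices have norm at most one. For fixed $p$, $\Ex[X^p|\xv]$ is therefore a polynomial of degree at most $2p$ with coefficients of size $N^{O(1)}$. By Lemma~\ref{lem:regular}(d), the limiting moments may be computed with $\xv$ uniform on the ball.

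Write such an $\xv$ as $\lambda\gv$, where $\gv$ is standard Gaussian, $\lambda=\sqrt N\,U^{1/N}/\|\gv\|$, and $U$ is an independent uniform variable on $[0,1]$. Then $\zv=\zv_0-(\lambda-1)\Ps^{-1/2}\gv$, where $\zv_0=\Ps^{-1/2}(\Hm^T\wv-\gv)$ is standard Gaussian. With errors measured in any fixed $L^p$ norm,
\[
\lambda-1=-\frac{\|\gv\|^2-N}{2N}+O(1/N),\qquad-\zv_0^T\Ps^{-1/2}\gv=Nq_n+O(\sqrt N),
\]
and so
\[
\|\zv\|^2-N=(\|\zv_0\|^2-N)-q_n(\|\gv\|^2-N)+O(1).
\]
The main term is a centered Gaussian quadratic form of rank at most $2N$ and norm at most one, so each of its cumulants is $O(N)$. Its variance is $2N(1-q_n^2)$, since $\mathrm{Cov}(\|\zv_0\|^2,\|\gv\|^2)=2Nq_n$. Thus $X$ converges to a centered normal law of variance $4v$, where $v=N_t(1-q^2)/2$. By~\eqref{clt}, $\limsup\prob_e(\Hm)\le Q(\beta/\sqrt v)$.

For random fading, $q_n\to q$ in probability, and $(\MI(\Hm)-nR_n)/\sqrt n$ converges in law to $\sqrt{\mathbb V}\,Q^{-1}(\epsilon)+\sigma\xi$ with $\xi$ standard normal. Skorokhod's representation and Fatou's lemma give
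\[
\limsup_n\prob_e\le\Ex\,Q\bigg(\frac{\sqrt{\mathbb V}\,Q^{-1}(\epsilon)+\sigma\xi}{\sqrt v}\bigg)=\epsilon,
\]
where the equality uses $\sigma^2+v=\mathbb V$.
\end{proof}

For the AWGN channel, $\mathbb V=\rho(\rho+2)/(2(1+\rho)^2)$ is the dispersion over all codes~\cite{PPV}. For single-antenna fading, $\mathbb V$ is the dispersion found by Polyanskiy and Verd\'u~\cite{PV}. For isotropic MIMO fading it equals the quantity $V_{iid}$ of Collins and Polyanskiy~\cite{CP} at coherence time one. They show that $V_{iid}$ is optimal, under a mild peak-power condition, when the channel has rank above one with positive probability.

\section{Multiple-Access Channel}

User $k\in\{1,\ldots,K\}$ has $N_{t_k}$ antennas and per-antenna SNR $\rho_k$, and the receiver observes
\[
\yv_i=\sum_{k=1}^K\Hm_{k,i}\xv_{k,i}+\wv_i.
\]
For a nonempty set $S$ of users, let $R_S=\sum_{k\in S}R_k$ and
\[
\MI_S=\sum_{i=1}^n\tfrac12\log\det\Big(\Ix+\sum_{k\in S}\rho_k\Hm_{k,i}\Hm_{k,i}^T\Big).
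\]
Let $\xv_S$ collect the codewords of these users, and let $\Hm_S$ be the corresponding columns of the overall channel matrix $\Hm$. The joint lattice decoder minimizes $\|\yv-\Hm\xv'\|^2+\sum_k\|\xv_k'\|^2/\rho_k$ over $\Gamma_1\times\cdots\times\Gamma_K$.

\begin{theorem}
\label{thm:mac}
Fix the antenna numbers, the SNRs and the rates $R_k>0$. There are $c,\kappa>0$, and for every $n\ge\kappa$ there are lattice codes of rates at least $R_1,\ldots,R_K$, with the following property. If $\kappa\sqrt{n\log n}\le\Delta\le n$, then joint lattice decoding has error probability at most $e^{-c\Delta^2/n}$ on every fading sequence satisfying
\[
\MI_S\ge nR_S+\Delta\quad\text{for all nonempty }S.
\]
\end{theorem}

\begin{proof}
{\em Encoding:} Scale so that every $\rho_k=1$. Draw independent cosets from~\eqref{covol} with $J=1$, $N_k=nN_{t_k}$ and $r_k=R_k/N_{t_k}$. Fix an outcome in which each $\Gamma_k$ satisfies Lemma~\ref{lem:regular} and each $\prod_{k\in S}\Gamma_k$, with its coordinates ordered by time, satisfies Lemma~\ref{lem:ambiguity} with
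\[
b=\sum_{k\in S}N_{t_k},\quad m=\big\lfloor2^{-K-1}\min_k\eta_k^2N_k\big\rfloor,\quad I_0=nR_S+n,\quad\delta=1/n.
\]
In each case $\tau+15\delta N$ and $L-nR_S$ are $O(\log n)$.

{\em Decoding:} The joint decoder is the MAP rule for $\mu=\prod_k\mu_k$. By Lemma~\ref{lem:regular}(a), its error probability is at most $n^{O(1)}$ times the $\mu$-weight of error of any auxiliary decoder. We build one as follows.

Let $t=\lfloor\theta\Delta\rfloor$, where $\theta=\min(\frac12,\min_kr_k^2/1024)$. For each $S$ choose $s_S\le1$ with $\MI(s_S\Hm_S)=nR_S+\Delta$. Lemma~\ref{lem:ambiguity} assigns subspaces $W_{k,S}$ to this channel. Their sum $W_k=\sum_{S\ni k}W_{k,S}$ has dimension at most $2^Km\le\eta_k^2N_k/2$. Put $\core=\prod_k\Gamma_k(W_k)$.

Draw one fresh noise vector $\wv'$. A candidate $\xv'\in\core$ passes test $S$ if $\xv_S'$ lies in the ellipsoid $\Omega_t$ of the channel $s_S\Hm_S$, evaluated at
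\[
s_S(\yv-\Hm_{S^c}\xv_{S^c}')+\sqrt{1-s_S^2}\,\wv'.
\]
If $\xv_{S^c}'=\xv_{S^c}$, this vector is an output of the channel $s_S\Hm_S$ with input $\xv_S$. The auxiliary decoder returns the candidate that passes all tests, provided there is exactly one.

{\em Error Probability:} Each $\mu_k$ has total mass at most four, so the event $\xv\notin\core$ has weight exponentially small in $n$. By Lemmas~\ref{lem:tail} and~\ref{lem:regular}(c), the event that $\xv\in\core$ fails test $S$ has weight at most $2\cdot3^K\exp\big(-t^2/(8\sum_kN_k)\big)$.

Suppose finally that $\xv\in\core$ and that another candidate $\xv'$ passes all tests. Let $S=\{k:\xv_k'\ne\xv_k\}$. By Lemma~\ref{lem:regular}(b), the pair $(\xv_S,\xv_S')$ is free for the $W_k$, and hence for the $W_{k,S}$. Since $\xv'$ passes test $S$ and $\xv'_{S^c}=\xv_{S^c}$, the bound~\eqref{ambiguity} shows that this event has weight at most $n^{O(1)}(e^{-3\Delta/4}+e^{-n})$.

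Summing over $S$ bounds the error probability by $n^{O(1)}e^{-c'\Delta^2/n}$ for some $c'>0$. The polynomial factor is absorbed when $\kappa$ is large.
\end{proof}

By the ergodic theorem, the same codes are reliable under every stationary ergodic fading process for which
\[
R_S<\tfrac12\Ex\log\det\Big(\Ix+\sum_{k\in S}\rho_k\Hm_{k,1}\Hm_{k,1}^T\Big)\quad\text{for all nonempty }S.
\]
When the users' channels are independent and isotropic, the closure of this set of rates is the capacity region~\cite{GJJV}. The gaps in~\cite[Section~IV]{HN} are thus removed, and no time sharing is needed.

\section{Conclusion}

A single deterministic lattice code with MMSE lattice decoding is reliable on every MIMO fading sequence whose mutual information slightly exceeds its rate. It achieves the ergodic capacity and, for a single antenna with independent fading, the channel dispersion. The capacity result extends to the MAC. For full-rank lattices, a vanishing gap per dimension on all sequences is possible exactly when the number of channel uses grows, and puncturing lifts this restriction. Two questions are not settled here. The first is whether the factor $\log n$ in the margin is needed. The second is whether Theorem~\ref{thm:converse}, whose proof uses very large gains, has an analogue for channels of bounded norm. Explicit constructions and efficient decoders also remain to be found.

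\appendices

\section{Proof of Lemma~\ref{lem:tail}}
\label{app:tail}

Let $s=t/(2N)\le\frac14$, let $\gv$ be standard Gaussian in $\real^d$, and define
\[
\Phi(\zv)=\Ex_{\gv}\big[e^{\sqrt s\,\gv^T\zv}\,\mathbf 1\{\|\gv\|^2\le4N\}\big]=e^{s\|\zv\|^2/2}\,\prob\big(\|\gv+\sqrt s\,\zv\|^2\le4N\big).
\]
By symmetry the first expression is an average of hyperbolic cosines, so $\Phi$ is a nondecreasing function of $\|\zv\|$. When $\|\zv\|^2=d+t$ we have $\Ex\|\gv+\sqrt s\,\zv\|^2=d+s(d+t)\le2N$. Markov's inequality and monotonicity then give $\Phi(\zv)\ge\frac12e^{s(d+t)/2}$ for all $\|\zv\|^2\ge d+t$.

If $\|\gv\|^2\le4N$, the vector $\uv=\sqrt s\,\Am^T\gv$ has $\|\uv\|^2\le2t$. The hypotheses therefore give
\[
\int\Ex_{\wv}\Phi(\zv)\,d\nu\le a\,\Ex\,e^{s\|\gv\|^2/2}=a(1-s)^{-d/2}\le a\,e^{sd/2+s^2N/2}.
\]
Dividing the two bounds yields $2a\,e^{-st/2+s^2N/2}=2a\,e^{-t^2/(8N)}$.

\section{Proof of Lemma~\ref{lem:regular}}
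\label{app:regular}

\subsection{Parts (a), (c) and (d)}

Let $f$ be either the uniform density on $\shape$ or the restriction of $\varphi$ to the shell that defines $\Gamma^\circ$. In both cases $\int f\le1$, $Vf\le e^{-rN/2}$, and $\|\xv\|^2\le2N$ on the support of $f$. Moreover $\int fe^{\uv^T\xv}\le e^{\|\uv\|^2/2}$. For $\shape$ this holds because the even moments of a coordinate of a uniform point of $\ball_j(\sqrt j)$ are at most those of a standard Gaussian.

Consider the tensors
\[
T_j=V\sum_{\xv\in\Gamma}f(\xv)\,\xv^{\otimes j}-\int f(\xv)\,\xv^{\otimes j}\,d\xv,\qquad j\ge0.
\]
The variance formula after Lemma~\ref{lem:mean} gives $\Ex\|T_j\|^2=V\int f^2\|\xv\|^{2j}\le e^{-rN/2}(2N)^j$. Apply Markov's inequality to $\sum_j(8N)^{-j}\|T_j\|^2$. With probability at least $1-\frac43e^{-rN/4}$,
\begin{equation}
\|T_j\|\le e^{-rN/8}(8N)^{j/2}\quad\text{for all }j.
\label{tensor}
\end{equation}

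For the uniform density, the case $j=0$ says that $|\code|/(2e^{rN})$ is within $e^{-rN/8}$ of one. This proves (a), since $\mu(\xv)\ge e^{-rN-\omega}$ on $\shape$. Normalizing~\eqref{tensor} proves (d). For either $f$, expanding the exponential gives
\[
V\sum_{\xv\in\Gamma}f(\xv)e^{\uv^T\xv}\le e^{\|\uv\|^2/2}+e^{-rN/8+\sqrt{8N}\|\uv\|}\le2e^{\|\uv\|^2/2}
\]
when $\|\uv\|^2\le r^2N/512$. This proves (c); the constant $3$ allows for the normalization of $\bar\mu$.

\subsection{Part (b)}

Let $\eta'=\min(\eta,r)$. The chi-square tail bound gives $\Ex\,\mu(\Gamma\setminus\Gamma^\circ)\le2e^{-\eta'^2N/8}$. Hence $\mu(\Gamma\setminus\Gamma^\circ)\le e^{-\eta'^2N/16}$ with probability tending to one. Given (c), Lemma~\ref{lem:tail} applies to the coordinates of $\Pm_W\xv$ in an orthonormal basis of $W$, with $t=\min(\eta^2/2,\,r^2/1024)N$. It yields $\mu(\Gamma^\circ\setminus\Gamma(W))\le6e^{-t^2/(8N)}$ for all $W$ of dimension at most $\eta^2N/2$. This proves the first assertion.

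The vector $2\dv$ is uniform modulo $\Lambda$. By Lemma~\ref{lem:mean} and~\eqref{ballvol}, each of the sets $\Lambda\setminus\{\boldsymbol0\}$ and $\Lambda+2\dv$ has on average at most $2^{-N}e^\omega$ points in $\ball_N(6\eta\sqrt N)$. So, with probability tending to one,
\begin{equation}
\|\xv\pm\xv'\|>6\eta\sqrt N\quad\text{for all distinct }\xv,\xv'\in\Gamma.
\label{separation}
\end{equation}
Let $\xv\ne\xv'$ belong to $\Gamma(W)$. Their projections onto $W^\perp$ have norms between $(1-2\eta)\sqrt N$ and $(1+\eta)\sqrt N$. If the projections were parallel, their sum or their difference would have norm at most $3\eta\sqrt N$. Restoring the components in $W$ would give $\|\xv\pm\xv'\|\le5\eta\sqrt N$ for one choice of sign, contrary to~\eqref{separation}.

\section{Proof of Lemma~\ref{lem:ambiguity}}
\label{app:ambiguity}

By~\eqref{noise}, the left side of~\eqref{ambiguity} depends on $\Hm$ only through $\Hm^T\Hm$. We may therefore assume that each block is $b\times b$ with orthogonal rows. If $\hv_1,\ldots,\hv_{nb}\in\real^b$ are the rows of the blocks, then $\MI(\Hm)=\frac12\sum_\ell\log(1+\|\hv_\ell\|^2)$.

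\subsection{Quantizing the channel}

Round the entries of a block, independently and without bias, to adjacent multiples of $\delta/(3\sqrt b)$. Let $\boldsymbol E$ be the error matrix. For unit vectors $\uv,\vv$, Hoeffding's inequality gives $\prob(\uv^T\boldsymbol E\vv>\delta/2)\le e^{-9b/2}$. The unit sphere has a $\frac14$-net of at most $9^b$ points, and $\|\boldsymbol E\|$ is at most twice the maximum of $\uv^T\boldsymbol E\vv$ over this net. Since $9^{2b}e^{-9b/2}<1$, some rounding has $\|\boldsymbol E\|\le\delta$. Treating every block in this way, we assign to each $\Hm$ a rounded matrix $\Gm$ with $\|\Gm-\Hm\|\le\delta$.

Let $\net$ be the set of matrices so obtained. For the rounded rows $\gv_\ell$ put $s_\ell=\lceil\log(1+\|\gv_\ell\|)\rceil$. Since
\[
1+\|\gv_\ell\|\le2+\|\hv_\ell\|\le e\sqrt{1+\|\hv_\ell\|^2},
\]
we have $\sum_\ell s_\ell\le I_0+2nb$. There are at most $2^{I_0+3nb}$ such sequences of nonnegative integers. The grid cells centered at points of norm at most $e^{s_\ell}$ lie in $\ball_b(2e^{s_\ell})$. By~\eqref{ballvol} there are at most $(25e^{s_\ell}/\delta)^b$ of them. Hence
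\begin{align}
\log|\net|&\le I_0+3nb+b(I_0+2nb)+nb^2\log(25/\delta)\nonumber\\
&\le2bI_0+nb^2\big(9+\log\tfrac1\delta\big).
\label{netsize}
\end{align}

\subsection{Comparing the ellipsoids}

Let $\Bm_H$ be the matrix obtained by stacking $\Hm$ on the $N\times N$ identity, and let $\Pj_H$ be the orthogonal projection onto its range. Define $\Bm_G$ and $\Pj_G$ likewise. With $\zet=(\wv,-\xv)$ we have $\Bm_H^T\Bm_H=\Ps$ and $\Pj_H\zet=\Bm_H(\yv'-\xv)$. Thus
\[
\xv'\in\Omega_t(\yv)\iff\|\Bm_H(\xv'-\xv)-\Pj_H\zet\|\le\sqrt{N+t}.
\]
For every $\vv$,
\[
\|(\Bm_G-\Bm_H)\vv\|\le\delta\|\vv\|\le\delta\min\big(\|\Bm_G\vv\|,\|\Bm_H\vv\|\big).
\]
This has two consequences:
\begin{gather}
\MI(\Gm)\ge\MI(\Hm)+N\log(1-\delta)\ge\MI(\Hm)-2\delta N,\label{Iclose}\\
\|\Pj_G-\Pj_H\|\le\|\Pj_G(\Ix-\Pj_H)\|+\|(\Ix-\Pj_G)\Pj_H\|\le2\delta.\nonumber
\end{gather}

The noise has dimension $nb\le N$, so $\prob(\|\wv\|^2>7N)\le2^{N/2}e^{-7N/4}\le e^{-N}$. This accounts for the last term of~\eqref{ambiguity}. If $\|\wv\|^2\le7N$ and $\xv,\xv'\in\core$, then $\|\zet\|$ and $\|\xv'-\xv\|$ are both at most $3\sqrt N$. In that case $\xv'\in\Omega_t(\yv)$ implies
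\begin{equation}
\|\Bm_G(\xv'-\xv)-\Pj_G\zet\|\le(1+13\delta)\sqrt{N+t},
\label{inflated}
\end{equation}
because the left side is at most $\sqrt{N+t}+9\delta\sqrt N$ and $N+t\ge N/2$.

\subsection{Applying Lemma~\ref{lem:deletion}}

Let $F_{G,t}(\xv,\xv')$ be $V\varphi(\xv)$ times the probability of~\eqref{inflated} over $\wv$. This function does not involve $\Hm$. For fixed $\xv$ and $\wv$, the points $\xv'$ satisfying~\eqref{inflated} form an ellipsoid. By~\eqref{ballvol} its volume is at most $(2\pi e)^{N/2}\exp(13\delta N+t/2-\MI(\Gm))$. Therefore
\[
V^{-2}\iint F_{G,t}\le\exp\big(L+13\delta N+t/2-\MI(\Gm)\big).
\]
Apply Lemma~\ref{lem:deletion} to $F_{G,t}$ for each $\Gm\in\net$ and each integer $|t|\le N/2$. By~\eqref{tau} and~\eqref{netsize}, the total failure probability is at most $(N+1)|\net|e^{-\tau m}\le1/N$. Outside this event, assign to $(\Hm,t)$ the subspaces obtained for $(\Gm,t)$. The union bound over $\xv'$, together with~\eqref{Iclose}, gives~\eqref{ambiguity}.

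\section{Proof of Corollary~\ref{cor:ergodic}}
\label{app:ergodic}

Run the proof of Theorem~\ref{thm:main} with $J=N_t$, using one ball for the $n$ symbols of each antenna. Since $N_t$ is fixed, we still have $\omega=O(\log n)$, and the conclusion is unchanged apart from the constants. Taking $\Delta=n^{2/3}$ proves the first claim. The second follows because $\MI(\Hm)/n$ converges almost surely to the right side of~\eqref{white}, by the ergodic theorem for nonnegative variables.

For the third claim, choose $\Km$ with $\tr\Km\le N_t\rho$ and $\frac12\Ex\log\det(\Ix+\Hm_1\Km\Hm_1^T)>R$. Write $\Km=\boldsymbol{O}\boldsymbol{D}\boldsymbol{O}^T$ with $\boldsymbol O$ orthogonal and $\boldsymbol D$ diagonal, and transmit $\rho^{-1/2}\boldsymbol{O}\boldsymbol{D}^{1/2}\xv_i$. Each of the $N_t$ streams of a codeword has energy at most $n\rho$, so the transmitted energy is at most $n\,\tr\Km\le N\rho$. Now apply the second claim to the effective channels $\rho^{-1/2}\Hm_i\boldsymbol{O}\boldsymbol{D}^{1/2}$.

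\end{document}
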